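# Nearly Entanglement-Optimal Distribution of Controlled-Phase Circuits over Large-Scale Quantum Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Running a circuit on a network of quantum processing units (QPUs) consumes entanglement on every link that its non-local gates must cross. Existing partitioners group controlled-phase gates and pay for a Steiner forest per group, with no guarantee on how far this is from the least possible cost. We determine that cost, up to polylogarithmic factors, for commuting blocks of controlled-phase gates with arbitrary angles on arbitrary networks. Each network cut is charged according to a decomposition of the matrix of angles, modulo $2\pi$, into a low-rank part and a weak remainder. We give a protocol, based on recursive network coarsening, that meets all of these charges at once. We then show that no protocol using local operations and classical communication does substantially better. For dense, weakly coupled blocks of $n$ qubits on linear and grid networks, the protocol improves on the exact optimum of the Steiner forest objective by a factor $\sqrt n/\operatorname{polylog} n$.

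## I. Introduction

Modular architectures build a large quantum computer from smaller QPUs joined by quantum links. Entanglement between QPUs is an expensive resource, so compilers aim to minimise the number of shared pairs, or *e-bits*, that a circuit consumes. In a large network, distant QPUs must also pay for every link between them. Andrés-Martínez et al. [3] accounted for this with Steiner trees. Burt, Chen and Leung [1] extended the idea to temporal hypergraphs [2] and made the optimisation scalable through network coarsening. These methods are heuristic, and the objective of [1] sees which qubits interact but not the angles of the gates. Even its exact minimum may therefore be far from the entanglement that the circuit needs.

In this work, we replace the Steiner forest cost of a commuting block by a cost that we prove to be both achievable and necessary, up to polylogarithmic factors. The result holds for all angles, all qubit assignments and all connected topologies. To our knowledge, no such characterisation was known even for two QPUs. The results are analytical and asymptotic, and concern e-bits only.

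## II. Background

### A. Quantum circuit partitioning

We model the network as a connected graph $G(Q,L)$ with $N$ QPUs and links of unit length. Let $n$ be an upper bound on $N$ and on the number of qubits. In the gate set of [1], a circuit consists of single-qubit gates and $CP(\theta)$ gates. Writing $e(u)=\exp(2\pi iu)$, any run of $CP$ gates forms a *block*

$$U_J|z\rangle=e\Big(\sum_{i<j}J_{ij}z_iz_j\Big)|z\rangle ,$$

where $J$ is symmetric and $2\pi J_{ij}$ is the angle between qubits $i$ and $j$. Examples are IQP circuits (up to single-qubit gates), QAOA cost layers and Ising Trotter steps.

Gate teleportation [4] covers all gates that share a root qubit by fanning that qubit out to the receivers. The objective of [1] counts the links in the resulting forests, together with those used for state teleportation.

We compare against a much larger class of protocols. Fix an assignment of qubits to QPUs. A *protocol* receives $f_l$ e-bits on each link $l$, uses arbitrary local operations and classical communication (LOCC), and returns every qubit to its initial QPU. Let $\mathrm{OPT}$ be the least $\sum_l f_l$ with which $U_J$ can be implemented with diamond-norm error at most $1/n$.

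We write $\tilde O(\cdot)$ to hide a fixed power of $\log n$, and call a quantity *negligible* if it is $n^{-\omega(1)}$. Logarithms are base 2. We assume that $n$ exceeds an absolute constant. For smaller $n$, the upper bounds follow by increasing $n$ and the lower bounds are trivial.

### B. Protocols for structured gates

Several works go beyond general-purpose partitioning. Vernec et al. [5] distribute the quantum Fourier transform optimally among gate teleportation schemes. Matsui et al. [6] treat bipartite Clifford unitaries through ranks over $\mathbb F_2$, and Laakkonen [7] gives asymptotically optimal Clifford synthesis on general networks.

For small angles, Cirac et al. [8] implement one gate with average entanglement proportional to its angle, and Schmitt and Sutter [9] give a nearly optimal deterministic protocol for one gate. Feng et al. [10], [11] obtain optimal scaling with evolution time for distributed simulation. These results do not determine the cost of a given block with general angles.

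### C. Gaussians on lattices

For a discrete set $X$, let $\rho(X)=\sum_{v\in X}\exp(-\pi\|v\|^2)$. Let $\gamma_\Sigma(v)=\exp(-\pi v^{\mathsf T}\Sigma^{-1}v)$, and call $\Sigma$ the *width*. A lattice $\mathcal L$ with dual $\mathcal L^*$ is *smooth* if $\rho(\mathcal L^*)\le 3/2$. It is *smooth for* $\Sigma$ if $\Sigma^{-1/2}\mathcal L$ is smooth. The zero lattice has determinant 1. We use four standard facts, the first three of which follow from Poisson summation [12].

**(F1)** We have $\rho(\mathcal L+v)\le\rho(\mathcal L)$ and $1/\det\mathcal L\le\rho(\mathcal L)\le2^{\operatorname{rank}\mathcal L}\rho(2\mathcal L)$. If $\mathcal L$ is smooth and $v\in\operatorname{span}\mathcal L$, then $\det\mathcal L\cdot\rho(\mathcal L+v)\in[1/2,3/2]$.

**(F2)** Suppose $\mathcal L$ is smooth for $\Sigma$, $c\in\operatorname{span}\mathcal L$, and $v\in\mathcal L$ is drawn with weight $\gamma_\Sigma(v-c)$. Then $|u\cdot(v-c)|>\ell\sqrt{u^{\mathsf T}\Sigma u}$ with probability at most $6\exp(-\pi\ell^2)$.

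**(F3)** For a primitive sublattice $M$, we have $\rho(\mathcal L)\le\rho(M)\rho(\mathcal L/M)$. If $M$ is smooth, then also $\rho(\mathcal L)\ge\rho(M)\rho(\mathcal L/M)/3$.

**(F4)** If a functional $u$ is integer-valued and non-zero on $\mathcal L$, then $\det(\mathcal L\cap\ker u)\le\|u\|\det\mathcal L$.

Set $t=10(\log n+2)$. The reverse Minkowski theorem of Regev and Stephens-Davidowitz [13] states that if $\mathcal L$ has rank at most $n$ and all its sublattices have determinant at least 1, then $\rho(t\mathcal L)\le3/2$. In particular, $\rho(t\mathbb Z^n)\le 3/2$.

Now let $M$ be a sublattice of least determinant in any lattice $\mathcal L$ of rank at most $n$. Sublattices of $\mathcal L/M$ have determinant $\det M'/\det M\ge1$ for some $M'\supseteq M$. Primitive sublattices of $M^*$ have determinant of the same form with $M'\subseteq M$. Hence

$$\rho(t\,\mathcal L/M)\le 3/2,\qquad \rho(tM^*)\le3/2. \tag{1}$$

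## III. Entanglement costs over general networks

### A. Generalising hyper-edge costs

Consider a cut with $a$ qubits on one side and $b$ on the other. The gates crossing it apply $e(x^{\mathsf T}Jy)$ for an $a\times b$ matrix $J$. Write $\equiv$ for entrywise equality modulo 1, and let

$$\|R\|_{\infty\to1}=\max\{x^{\mathsf T}Ry:\|x\|_\infty,\|y\|_\infty\le1\}.$$

**Definition.** If $J\equiv0$, set $\kappa(J)=0$. Otherwise, $\kappa(J)$ is the least integer $K\ge1$ such that

$$J\equiv CB+R,\qquad B\in\{-1,0,1\}^{K\times b},\quad C\in\mathbb R^{a\times K},\quad \|R\|_{\infty\to1}\le K .$$

Each row of $B$ is a *counter*, a signed count of qubits, as in Hamming-weight phasing [14]. Fanning out one qubit corresponds to a row with a single non-zero entry. For $CZ$ gates, $\kappa$ is at most the rank over $\mathbb F_2$. The remainder $R$ is charged only its largest total phase, which can be much less than the sum of its angles. Note that $\kappa\le b$, and that $\kappa$ cannot increase on passing to a submatrix.

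When used as an index set, a set of QPUs stands for its qubits. For $A\subset Q$, let $J_A=J_{A,Q\setminus A}$, and let $\partial A$ be the set of links leaving $A$. The network cost of the block is

$$\mathcal C=\min\Big\{\sum_{l\in L}f_l:\ f\ge0,\ \ f(\partial A)\ge\kappa(J_A)\ \text{ for all }\emptyset\ne A\subsetneq Q\Big\}. \tag{2}$$

**Theorem 1.** For every block, assignment and network:

1. The protocol of Sec. IV implements $U_J$ with negligible error using $\tilde O(\mathcal C)$ e-bits.
2. $\mathcal C=\tilde O(\mathrm{OPT}+N)$. The term $N$ can be dropped if every cut with $J_A\not\equiv0$ is crossed by a gate with $|\sin\pi J_{ij}|>1/n$.

### B. Weights and sublattices

For a non-negative vector $w$, write $|w|=\sum_iw_i$ and $\|x\|_w^2=\sum_iw_ix_i^2$. We identify $w$ with its diagonal matrix where convenient. The first lemma is a weak form of Grothendieck's factorisation [15] that holds on subspaces.

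**Lemma 1.** Let $X\subseteq\mathbb R^a$ be a subspace, $y:V\to\mathbb R^b$ a linear map, and $\mathcal B$ a bilinear form with $|\mathcal B(x,v)|\le K\|x\|_\infty\|y(v)\|_\infty$ on $X\times V$. Then there are weights with $|w|+|w'|=O(K\log n)$ and $|\mathcal B(x,v)|\le\|x\|_w\|y(v)\|_{w'}$.

*Proof.* Maximise $\mathbb E\,\mathcal B(x,v)$ over centred jointly Gaussian $(x,v)$ with all $\mathbb Ex_i^2\le1$ and $\mathbb Ey_j^2\le1$. This is a strictly feasible semidefinite program of value at most $K\,\mathbb E\|x\|_\infty\|y\|_\infty=O(K\log n)$. An optimal dual solution gives weights of this total with $\mathcal B(x,v)\le\|x\|_w^2+\|y(v)\|_{w'}^2$. Replace $(x,v)$ by $(cx,\pm v/c)$, optimise over $c$, and double the weights. ∎

The *defect* of a lattice $\Lambda\subseteq\mathbb Z^b$ is $\log\det\Lambda+b-\operatorname{rank}\Lambda$.

**Lemma 2.** A lattice $\Lambda_0\subseteq\mathbb Z^b$ of defect at most $K$, with $K\ge1$, has a sublattice $\Lambda$ of defect at most $K$ such that $\rho(2t\Lambda^*)\le3/2$ and $[-n,n]^b$ meets at most $2^{O(K\log n)}$ classes of $\mathbb Z^b/\Lambda$.

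*Proof.* Choose $\Lambda\subseteq\Lambda_0$ minimising $\det(\Lambda/2)$. This minimises the defect, and (1) gives the bound on $\Lambda^*$. By (F1), each class $y+\Lambda$ that meets the box has

$$\rho\big((y+\Lambda)/n^2\big)\ge \frac{\exp(-\pi)\,n^{2\operatorname{rank}\Lambda}}{2\det\Lambda}.$$

All classes together have mass $\rho(\mathbb Z^b/n^2)\le\frac32n^{2b}$. Dividing gives the count. ∎

**Lemma 3.** Let $1\le\kappa(J)\le K$ and $1\le1/\delta=\tilde O(1)$. There are a real matrix $R$, weights $w,w'$ with entries in $[\delta/n,\delta]$ and total $\tilde O(K)$, and a lattice $\Lambda$ as in Lemma 2 with defect $\tilde O(K)$, such that

$$Jy\equiv Ry\quad(y\in\Lambda),\qquad \|Ry\|_{1/w}\le\|y\|_{w'}\quad(y\in\mathbb R^b). \tag{3}$$

*Proof.* Apply Lemma 1 to the remainder in an optimal decomposition. Call a row or column *heavy* if its weight exceeds $\delta/2$. There are $\tilde O(K)$ of these. Move each heavy column into $CB$ using one counter. Move each heavy row into $CB$ using $O(\log n)$ counters for its binary digits, leaving entries of size at most $n^{-4}$.

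Set the heavy weights to zero, then add $\delta/n$ to all weights. The added weight covers the leftover entries, so the new remainder satisfies $|x^{\mathsf T}Ry|\le\|x\|_w\|y\|_{w'}$. This is the inequality in (3). By (F4), $\mathbb Z^b\cap\ker B$ has defect $\tilde O(K)$, and we apply Lemma 2 to it. ∎

## IV. Distribution over large-scale quantum networks

A protocol for each separate cut does not suffice, since each side of a cut is itself spread over many QPUs. We need messages that are short on every level of the network at once. To obtain them, we hide each qubit in a wide Gaussian register, which widens further as it moves up a hierarchy of sub-networks.

### A. Network coarsening

A *hierarchy* is a binary tree of sets of QPUs, with root $Q$ and single QPUs as leaves, in which each set is the disjoint union of its two children. Each set has a *hub*, which is any one of its QPUs. For a non-root set $A$, let $\Delta(A)$ be the diameter of its parent, measured in $G$. The hubs of $A$ and its parent are then at most $\Delta(A)$ links apart.

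Fix a hierarchy of depth $h=\tilde O(1)$, and set

$$s=t\log n,\qquad \delta=1/(50h^2s^2).$$

Every non-local gate joins exactly one pair of siblings $S,T$. It therefore suffices to apply $e(x^{\mathsf T}J_{S,T}\,y)$ for each such pair, where $x$ and $y$ are the basis values of the qubits in $S$ and $T$. While treating a pair, we ignore qubits with no gate to the other side, and sets containing only such qubits.

We first describe an exact protocol with infinite registers, and then compress its messages. Data qubits are used only as controls. An error bound for each basis input therefore holds for all inputs, and errors from different messages add.

### B. Gaussian registers

Let $|c,F\rangle_\Omega$ be the normalised state of a register $k$, over the integers or the reals, with amplitude $\gamma_{\Omega^{-1}}(k-c)\,e(F\cdot k)$. We call $c$ the *centre* and $F$ the *kick*. For an integer register, only $F$ modulo 1 matters. We write $\approx$ for equality up to a global phase and negligible norm.

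An integer register can be shifted by any real $u$, by multiplying its Fourier transform by $e(-u\phi)$ for $\phi\in[-\frac12,\frac12)$. These unitaries form a group that extends the integer shifts. By Poisson summation, they move an unkicked Gaussian of width at least $s^2/2$ from centre $c$ to centre $c+u$, with negligible error.

Consider an integer register $k$ of width $\sigma^2\ge s^2$, and an integer or real register $\nu$ of width $\tau^2\ge s^2$. Put $\mu=\sigma^2/(\sigma^2+\tau^2)$. The *merge* maps $(k,\nu)$ to $(k+\nu,k)$ and then shifts the second register by $-\mu(k+\nu)$. We call its outputs the *sum* and the *private* register, and call its inverse the *split*. It has three properties.

- **(M1)** Adding 1 to $k$ before the merge is exactly the same as shifting the sum by 1 and the private register by $1-\mu$ afterwards.
- **(M2)** Giving both inputs a kick $F$ is exactly the same as giving the sum a kick $F$.
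- **(M3)** Gaussians with centres $c$ and $0$ are mapped, with negligible error, to a product state. The sum has centre $c$ and width $\sigma^2+\tau^2$. The private register has centre $(1-\mu)c$ and width $\mu\tau^2$.

The first two are immediate. The third follows from $\mu\tau^2\ge s^2/2$ and the identity

$$\gamma_{\sigma^2}(k-c)\,\gamma_{\tau^2}(\nu)=\gamma_{\sigma^2+\tau^2}(k+\nu-c)\,\gamma_{\mu\tau^2}\big(k-\mu(k+\nu)-(1-\mu)c\big).$$

We compress messages by keeping only states with few excitations, as is done for weakly entangled pairs in [10].

**Lemma 4.** Let the weights $\Omega$ have entries in $[\delta/n,1/s^2]$, let $\mathcal F$ be a finite set of kicks, and let $K\ge1$. There is a subspace of dimension $|\mathcal F|\,2^{\tilde O(K)}$ that contains, up to negligible error, every integer-register state $|c,F\rangle_\Omega$ with $c$ binary, $F\equiv F_0+\phi$ for some $F_0\in\mathcal F$, and $\|c\|_\Omega^2+\|\phi\|_{1/\Omega}^2\le K$.

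*Proof.* Fix $F_0$, and call coordinate $i$ *excited* if it is orthogonal to the $i$-th factor of $|0,F_0\rangle_\Omega$. A unit shift gives overlap $\exp(-\pi\Omega_i/2)$, up to negligible error. A kick $\phi_i$ gives overlap $1-O(\phi_i^2/\Omega_i)$, since the coordinate has variance $O(1/\Omega_i)$. So the coordinates are excited independently, with expected total $O(K)$.

By the Chernoff bound, more than $K\log^2n$ excitations have negligible probability. Values outside $[-n,n]$ are also negligible. The states with at most $K\log^2n$ excitations, each stored with its position and value, span a space of dimension $2^{\tilde O(K)}$. Take the sum of these spaces over $F_0\in\mathcal F$. ∎

The sender rotates this subspace into $\log|\mathcal F|+\tilde O(K)$ qubits and teleports them, and the receiver inverts the rotation.

### C. Communication within a sub-network

Let $S,T$ be siblings. The hub of their parent holds a real register $r\in\mathbb R^S$, called the *port*, with weights $\Omega_i\in[\delta/n,6\delta]$. A kick is *admissible* if

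$$F\equiv J_{S,T}\,\bar y+\epsilon,\qquad \bar y\in\mathbb Z^T,\quad\|\bar y\|_\infty=\tilde O(1),\quad|\epsilon_i|=\tilde O(\Omega_i). \tag{4}$$

**Lemma 5.** There is a unitary $\mathsf D=(r\mapsto r+x)\otimes\mathsf G_x$, where $\mathsf G_x$ acts on private registers with a locally prepared initial state $|\mathrm{in}\rangle$, with the following property. For all $x$ and all admissible $F$, one fixed protocol applies $\mathsf D$ to $|0,F\rangle_\Omega|\mathrm{in}\rangle$, and another applies $\mathsf D^{-1}$ to $|x,F\rangle_\Omega\,\mathsf G_x|\mathrm{in}\rangle$. Both have negligible error and use

$$\tilde O\Big(\Delta(S)|\Omega|+\sum_{A\subseteq S}\Delta(A)\kappa(J_A)\Big)$$

e-bits, where the sum is over sets of the hierarchy.

*Proof.* For each $A\subseteq S$, apply Lemma 3 to $J_{A,T}$, obtaining $R^A,w^A,w'^A,\Lambda^A$. Starting from the port weights $\Omega$, define

$$\Omega^A=(1+1/h)\,\Omega^{\mathrm{parent}}|_A+w^A .$$

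All these weights are at most $21h\delta$. Hence, in each coordinate, the widths $\sigma^2=1/\Omega_i^A$ and $\tau^2=1/\Omega_i^{\mathrm{parent}}-1/\Omega_i^A$ are at least $s^2$.

To apply $\mathsf D$, work down the tree. The parent's hub splits the coordinates in $A$ of its register, using private registers that start as centred Gaussians. It keeps $\nu$ and sends the integer register $k_A$ to the hub of $A$. Each leaf adds its own bits $x_i$ to the register it receives. The registers then return and are merged.

By (M1) and induction, this operation has exactly the stated form. Subtracting at the leaves gives its inverse. By (M2) and (M3), each message $k_A$ is in a state $\approx|c,F|_A\rangle_{\Omega^A}$, with $c=0$ or $c=x|_A$.

To compress it, choose a representative $y_0$ in the box of (4) for each class of $\mathbb Z^T/\Lambda^A$ that meets this box. Let $\mathcal F$ consist of the kicks $J_{A,T}\,y_0$, so that $\log|\mathcal F|=\tilde O(\kappa(J_A))$. For the representative $y_0$ of $\bar y$, (3) gives

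$$F|_A\equiv J_{A,T}\,y_0+R^A(\bar y-y_0)+\epsilon|_A .$$

Since $\Omega^A\ge w^A$ and $\Omega^A\ge\Omega|_A$,

$$\|R^A(\bar y-y_0)\|^2_{1/\Omega^A}\le\|\bar y-y_0\|^2_{w'^A}=\tilde O(\kappa(J_A)),\qquad\|\epsilon|_A\|^2_{1/\Omega^A}=\tilde O(|\Omega^A|).$$

By Lemma 4, the message needs $\tilde O(\kappa(J_A)+|\Omega^A|)$ qubits, each of which crosses at most $\Delta(A)$ links.

Finally, $\Omega_i^A\le3\big(\Omega_i+\sum_{A\subseteq A'\subseteq S}w_i^{A'}\big)$. Each qubit lies in at most $h$ sets, and $\Delta(A)\le\Delta(A')$ when $A\subseteq A'$. Therefore

$$\sum_A\Delta(A)|\Omega^A|\le3h\Big(\Delta(S)|\Omega|+\sum_{A'}\Delta(A')|w^{A'}|\Big).$$

Since $|w^{A'}|=\tilde O(\kappa(J_{A'}))$, the claim follows. ∎

### D. Coupling two sub-networks

We obtain the phase as a commutator of two displacements, as in geometric phase gates [16]. The difficulty is to keep both ports in admissible states, since a direct coupling would entangle them too strongly for Lemma 5 to apply.

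**Lemma 6.** For siblings $S,T$, the phase $e(x^{\mathsf T}J_{S,T}\,y)$ can be applied with negligible error using $\tilde O\big(\sum_A\Delta(A)\kappa(J_A)\big)$ e-bits, where $A$ runs over the sets of the hierarchy contained in $S$ or $T$.

*Proof.* Write $J=J_{S,T}$, take $R,w,w',\Lambda$ from Lemma 3, and let $\mathcal U=\Lambda^\perp\subseteq\mathbb R^T$.

*Weights.* Let $R_i$ be the $i$-th row of $R$, and put $\Omega_i=w_i+\|R_i\|_2$. By (3), $\|R_i\|_2\le\delta$ and $\sum_i\|R_i\|_2^2/w_i\le|w'|$. Cauchy–Schwarz then gives $|\Omega|=\tilde O(\kappa(J))$.

For positive weights $W$, let $\Pi$ be the projection onto $\mathcal U$ that is orthogonal in the norm $\|\cdot\|_{1/W}$. Its diagonal entries lie in $[0,1]$, sum to $\dim\mathcal U$, and depend continuously on $W$. By Brouwer's theorem, we can choose $W$ with

$$W_j=w'_j+\delta\,\Pi_{jj},$$

which is a variant of Lewis weights [17]. Then $W_j\le2\delta$ and $|W|=\tilde O(\kappa(J))$. Define

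$$\Sigma=s^2I+\Pi^{\mathsf T}W^{-1}\Pi,\qquad \Xi=3W-\Pi\Sigma^{-1}\Pi^{\mathsf T}-(I-\Pi)R^{\mathsf T}\Omega^{-1}R\,(I-\Pi)^{\mathsf T}.$$

As $\Pi^{\mathsf T}W^{-1}\Pi=W^{-1}\Pi$, the diagonal of $\Sigma$ is at most $s^2+1/\delta$. We also have $\Pi\Sigma^{-1}\Pi^{\mathsf T}\preceq W$, and $R^{\mathsf T}\Omega^{-1}R\preceq w'\preceq W$ by (3). Since $(I-\Pi)W(I-\Pi)^{\mathsf T}\preceq W$, it follows that $\Xi\succeq W$.

*Registers.* The parent's hub prepares four centred Gaussian registers:

- $r\in\mathbb R^S$ with width $\Omega^{-1}$;
- $\eta\in\mathbb R^T$ with width $\Xi$;
- $g,g'\in\mathbb Z^T$ with widths $\Sigma$ and $s^2I$.

Let $\alpha,\beta\in(\mathbb R/\mathbb Z)^T$ be the Fourier variables of $g,g'$, so that an amplitude $\psi(g)$ becomes $\sum_g\psi(g)e(g\cdot\alpha)$. Up to negligible error, $\alpha$ and $\beta$ are single Gaussian packets of widths $\Sigma^{-1}$ and $I/s^2$.

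Let $\tilde\beta\in[0,1)^T$ represent $\beta$, and let $\tilde\alpha$ be the representative of $\alpha$ in $\tilde\beta+[-\frac12,\frac12)^T$. Project $\alpha-R^{\mathsf T}r$ orthogonally onto $\operatorname{span}\Lambda$. This defines a coset of $\Lambda^*$. Let $\zeta$ be its shortest vector, with ties broken by a fixed rule, and set

$$\theta=\tilde\alpha+\eta-(I-\Pi)\zeta .$$

*The exact protocol.* Let $\mathsf X$ shift $(r,\alpha,\beta)$ by $(x,J^{\mathsf T}x,J^{\mathsf T}x)$, and let $\mathsf Y$ multiply by $e(y\cdot\theta)$. Under $\mathsf X$, the vector $\alpha-R^{\mathsf T}r$ changes by $(J-R)^{\mathsf T}x$, whose projection lies in $\Lambda^*$ by (3). So $\zeta$ is unchanged, and $\theta$ increases by $J^{\mathsf T}x$ modulo 1. Hence

$$\mathsf Y^{-1}\mathsf X^{-1}\mathsf Y\mathsf X=e(x^{\mathsf T}Jy). \tag{5}$$

We implement each factor by one use of Lemma 5. The operators $\mathsf G_x^{\pm1}$ and $\mathsf G_y^{\pm1}$ on private registers cancel in (5). It remains to check the states of the ports.

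Let $\hat\alpha,\hat\beta,\hat r$ be the deviations of the registers from their current centres. Except with negligible probability, $\|\hat\alpha\|_\infty$ and $\|\hat\beta\|_\infty$ are below $1/4$. The vector $\xi=\hat\alpha-R^{\mathsf T}\hat r$ has a Gaussian probability density of width at most $I/s^2$. If $\zeta$ is not the projection of $\xi$, then $\xi\cdot u\ge\|u\|^2/2$ for some non-zero $u\in\Lambda^*$. This has probability at most

$$\rho(\tfrac s2\Lambda^*)-1\le2^{-(s/4t)^2},$$

which is negligible; here we used $\rho(2t\Lambda^*)-1\le1/2$. Since $I-\Pi$ vanishes on $\mathcal U$, outside these events we have

$$\theta=\theta_0+\hat\theta,\qquad\hat\theta=\Pi\hat\alpha+(I-\Pi)R^{\mathsf T}\hat r+\eta. \tag{6}$$

The offset $\theta_0$ depends only on $\beta$ and $x$. It satisfies $\theta_0\equiv J^{\mathsf T}x$ after $\mathsf X$, and $\theta_0\equiv0$ after $\mathsf X^{-1}$.

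*Implementing $\mathsf Y^{\pm1}$.* By the choice of $\Xi$, the variable $\hat\theta$ has width $3W$. Gaussian conditioning gives a fixed matrix $H$ and a fixed width $Z$ for which the amplitude of $(\hat\alpha,\hat r,\eta)$ equals

$$\gamma_{3W}(\hat\theta)\,\gamma_Z\big((\hat\alpha,\hat r)-H\hat\theta\big).$$

The hub replaces $\alpha$ by $\tilde\alpha$ and $\eta$ by $\theta$, and then subtracts $H\theta$ from $(\tilde\alpha,r)$. This isometry commutes with multiplication by $e(y\cdot\theta)$.

Conditional on $\beta$, the register $\theta$ is now unentangled up to negligible error, with amplitude $\gamma_{3W}(\theta-\theta_0)\,e(c\cdot\theta)$. Here $c=0$ before $\mathsf Y$ and $c=y$ before $\mathsf Y^{-1}$. Its Fourier transform is $|c,-\theta_0\rangle_{3W}$, which is an admissible port state for $T$. Shifting this port by $\pm y$ is multiplication by $e(\pm y\cdot\theta)$. The hub therefore applies Lemma 5 to $T$ and undoes the isometry.

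*Implementing $\mathsf X^{\pm1}$.* The hub multiplies by $e(r^{\mathsf T}J(g+g'))$, shifts $r$ by $\pm x$ using Lemma 5, and removes the same phase function. The net factor $e(\mp x^{\mathsf T}J(g+g'))$ performs the required shifts of $\alpha$ and $\beta$.

For $\mathsf X$, conditional on $g$ and $g'$, the port is $|0,J(g+g')\rangle_\Omega$. By (F2), this is admissible except with negligible probability.

Before $\mathsf X^{-1}$, the state carries the extra phase $e(y\cdot\hat\theta)$. Put $v=(I-\Pi)^{\mathsf T}y$, which lies in $\operatorname{span}\Lambda$. By (6), the phase gives $r$ the kick $Rv$ and moves the centre of $g$ to $\Pi^{\mathsf T}y=y-v$. Conditional on $g$ and $g'$, the port is thus $|x,F\rangle_\Omega$ with $F=J(g+g')+Rv$.

Apply (F2) to $\Lambda$ with width $4t^2I$ and centre $v$. A union bound gives some $\lambda\in\Lambda$ with $\|\lambda-v\|_\infty\le s$ and $|R_i\cdot(\lambda-v)|\le s\|R_i\|_2\le s\Omega_i$ for all $i$. By (3),

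$$F\equiv J(g+g'+\lambda)+R(v-\lambda).$$

Moreover, $g+\lambda=(g-\Pi^{\mathsf T}y)+(\lambda-v)+y$ has entries $\tilde O(1)$, except with negligible probability. So $F$ is admissible.

Both ports have total weight $\tilde O(\kappa(J_S))$, and $\Delta(S)=\Delta(T)$. Lemma 5 now gives the cost. ∎

### E. Recursive distribution

> **Algorithm 1: DistributeBlock**
>
> **Input:** a block $J$, an assignment and a hierarchy.
>
> 1. Apply all gates that are internal to a QPU.
> 2. For each pair of siblings $S,T$, prepare the registers of Lemma 6 at their parent's hub.
> 3. For each such pair, apply $\mathsf X,\mathsf Y,\mathsf X^{-1},\mathsf Y^{-1}$ in turn, using the compressed messages of Lemma 5.

Each set takes part in at most $h$ uses of Lemma 6, which proves the following.

**Theorem 2.** For any hierarchy of depth $\tilde O(1)$, Algorithm 1 has negligible error and uses $\tilde O\big(\sum_A\Delta(A)\kappa(J_A)\big)$ e-bits.

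*Proof of Theorem 1, part 1.* Fakcharoenphol, Rao and Talwar [18] construct random nested partitions of $Q$ with $O(\log N)$ levels, running from singletons to $Q$, whose level-$i$ parts have diameter less than $2^i$. For every link, the expected sum of $2^i$ over the levels that separate its endpoints is $O(\log N)$.

Arrange the children of each part in a balanced binary tree. This gives a hierarchy of depth $O(\log^2N)$ in which

$$\mathbb E\sum_{A:\,l\in\partial A}\Delta(A)=O(\log^2N)\quad\text{for every link }l.$$

If $f$ is optimal in (2), then

$$\mathbb E\sum_A\Delta(A)\kappa(J_A)\le\mathbb E\sum_A\Delta(A)f(\partial A)=O(\mathcal C\log^2N).$$

Fix a hierarchy that meets this bound and apply Theorem 2. ∎

The infinite registers are only a convenience. For fixed values of a QPU's own data, the dimension spanned by its private states at most doubles with each qubit that it sends or receives [19]. After a local change of basis, a QPU that exchanges $q$ qubits therefore needs only $O(q)$ qubits of workspace.

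## V. Lower bounds over general networks

We now show that every inexpensive protocol forces a good decomposition of $J$. Dichotomies between equidistribution and structure for bilinear phases are familiar in additive combinatorics [20]. Here we need one that loses only polylogarithmic factors in high dimension.

**Theorem 3.** If two parties implement $e(x^{\mathsf T}Jy)$ with error at most $1/n$ using $E$ e-bits and LOCC, then $\kappa(J)=\tilde O(E+1)$.

We first round $J$ to multiples of $n^{-4}$. The error is then at most $2/n$, and the change in $J$ has norm $\|\cdot\|_{\infty\to1}$ at most 1, so it can be absorbed into $R$ at the end.

### A. Gaussian inputs

**Lemma 7.** Let $M$ be a lattice with a linear map $y:M\to\mathbb Z^b$. Draw $x\in\mathbb Z^a$ and $v\in M$ independently with weights $\gamma_P$ and $\gamma_\Sigma$. Suppose the two lattices are smooth for $P/4$ and $\Sigma/4$, and that every coordinate of $x$ and $y(v)$ has width $\tilde O(1)$. Then

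$$\chi:=\mathbb E\,e\big(x^{\mathsf T}Jy(v)\big)\ge2^{-K},\qquad K=\tilde O(E+1).$$

*Proof.* Let $p_1,p_2$ be the distributions of widths $P/2$ and $\Sigma/2$, and consider

$$|\Psi\rangle=\sum_{x,v}\sqrt{p_1(x)p_2(v)}\;e\big(x^{\mathsf T}Jy(v)\big)|x\rangle|v\rangle .$$

By (F2), we can truncate all coordinates of $x$ and $y$ at an integer $m=\tilde O(1)$ with negligible error. Write each of $x+m\mathbf 1$ and $y+m\mathbf 1$ as a sum of $2m$ binary vectors. Then $4m^2$ uses of the protocol, together with local phases, prepare a state whose overlap with $\Psi$ is at least $1/2$.

That state is a mixture of states of Schmidt rank at most $D=2^{4m^2E}$. So the $D$ largest eigenvalues of the reduced state of $\Psi$ sum to at least $1/2$, and its purity is at least $1/(4D)$.

The purity equals $\mathbb E\,e\big((x-x')^{\mathsf T}Jy(v-v')\big)$, for independent samples $x,x'$ from $p_1$ and $v,v'$ from $p_2$. We have

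$$\gamma_{P/2}(x)\,\gamma_{P/2}(x-d)=\gamma_P(d)\,\gamma_{P/4}(x-d/2).$$

With (F1), this shows that the law of $x-x'$ is pointwise at most $9/4$ times the Gaussian law of width $P$. The same holds for $v-v'$ and $\Sigma$. All the laws involved have non-negative Fourier transforms, so we may replace the two difference laws one after the other. This bounds the purity by $(9/4)^2\chi$. ∎

Below, $K\ge1$ denotes a bound from Lemma 7 that is large enough for both of its applications.

### B. Finding a dense sublattice

Put $q=8t^2$, and consider the lattice

$$\mathcal L=\{(y,\phi)\in\mathbb Z^b\times\mathbb R^a:\phi\equiv Jy\},\qquad\|(y,\phi)\|^2=\|y\|_2^2/q^2+q^2\|\phi\|_2^2 .$$

Let $M$ be a sublattice of least determinant, and let $m$ now denote its rank. We claim that

$$\log\det M+b\log q\le\tilde O(K). \tag{7}$$

For $\tau\in[1/(2t),2t]$, draw $x\in\mathbb Z^a$ and $y\in\mathbb Z^b$ with widths $(q\tau)^2I$ and $(q/\tau)^2I$. Poisson summation over $x$ gives

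$$\chi=\frac{\rho(\tau\mathcal L)}{\rho(\tau\mathbb Z^b/q)\,\rho(q\tau\mathbb Z^a)}.$$

Since $2^{-K}\le\chi\le1$, (F1) gives

$$\log\rho(\tau\mathcal L)=b\log(q/\tau)+O(K). \tag{8}$$

By (F3), (1) and (F1),

$$\rho(t\mathcal L)\le\tfrac32\rho(tM)\le\tfrac32\,2^m\rho(2t\mathcal L).$$

Comparing with (8) yields $m\ge b-O(K)$.

Let $\psi(u)=\log\rho(\sqrt u\,\mathcal L/M)$, which is convex and non-increasing in $u$. For $\tau\le1/t$, the lattice $\tau M$ is smooth by (1), so (F1) and (F3) give

$$\log\rho(\tau\mathcal L)=-m\log\tau-\log\det M+\psi(\tau^2)+O(1). \tag{9}$$

Comparing (8) and (9) at $\tau=1/(2t)$ and $\tau=1/t$, we find

$$0\le\psi\big(1/(4t^2)\big)-\psi(1/t^2)=b-m+O(K).$$

Thus $|m-b|=O(K)$, and this difference is $O(K)$. By convexity, $|\psi'(u)|=O(Kt^2)$ for all $u\ge1/t^2$. Since $\psi(t^2)\le\log(3/2)$ by (1), we obtain $\psi(1/t^2)=O(Kt^4)$. Substituting this into (8) and (9) at $\tau=1/t$ proves (7).

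### C. Removing strongly coupled directions

Let $V=\operatorname{span}M$, with the norm above. Define $\Gamma:V\to\mathbb R^a$ by $\Gamma(y,\phi)=\phi$, so that $\|\Gamma\|\le1/q$. For integer $x$ and $v\in M$, we have $x^{\mathsf T}Jy(v)\equiv x\cdot\Gamma v$.

Fix an integer $k$. We try to choose pairs $(x_i,v_i)\in\mathbb R^a\times V$, one at a time, with

$$\|x_i\|_\infty\le1,\qquad\|y(v_i)\|_\infty\le1,\qquad|x_i\cdot\Gamma v_i|\ge k,$$

and such that, for $i\ne j$,

$$x_i\cdot\Gamma v_j=0,\qquad\Gamma v_i\cdot\Gamma v_j=0,\qquad\langle\Gamma^{\mathsf T}x_i,\Gamma^{\mathsf T}x_j\rangle=0 .$$

Suppose that we find $k$ pairs. Let $\varepsilon=1/(4t^2)$, and scale both members of each pair down by a common factor until

$$\max\big\{|x_i\cdot\Gamma v_i|,\ \|\Gamma v_i\|^2,\ \|\Gamma^{\mathsf T}x_i\|^2\big\}=\varepsilon k. \tag{10}$$

Lemma 7 applies to $\mathbb Z^a$ and $M$ with the widths

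$$P=4t^2I+\frac1k\sum_ix_ix_i^{\mathsf T},\qquad\Sigma=4t^2I+\frac1k\sum_iv_iv_i^{\mathsf T}.$$

Indeed, smoothness follows from (1), and the coordinate widths are at most $4t^2q^2+1$, whatever the value of $k$. By orthogonality and (10), both $P^{-1}+\Gamma\Sigma\Gamma^{\mathsf T}$ and $\Theta:=\Sigma^{-1}+\Gamma^{\mathsf T}P\Gamma$ are at most $I/t^2$.

Poisson summation over $x$ gives

$$\chi\le\mathbb E_v\sum_{z\in\mathbb Z^a}\gamma_{P^{-1}}(\Gamma v+z).$$

For each $z$, complete the square in $v$, and drop the shift of the centre using (F1). This gives

$$\chi\le\sum_z\gamma_{P^{-1}+\Gamma\Sigma\Gamma^{\mathsf T}}(z)\cdot\frac{\sum_{v\in M}\gamma_{\Theta^{-1}}(v)}{\sum_{v\in M}\gamma_\Sigma(v)}\le\frac94\det\big(I+\Sigma\Gamma^{\mathsf T}P\Gamma\big)^{-1/2}.$$

The determinant is monotone in both $P$ and $\Sigma$. One of the three terms in (10) attains the maximum for at least $k/3$ indices. If it is the first, we keep only the rank-one parts of $P$ and $\Sigma$. If it is the second, we replace $P$ by $I$ and keep the rank-one parts of $\Sigma$. If it is the third, we do the reverse. In each case, orthogonality shows that the determinant is at least $(1+\varepsilon^2)^{k/3}$.

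This contradicts Lemma 7 for a suitable $k=O(Kt^4)$, which we now fix. We may assume $k\le n$, since otherwise Theorem 3 follows from $\kappa(J)\le n$.

The selection must therefore stop early. The orthogonality conditions then define subspaces $X_1\subseteq\mathbb R^a$ and $V_1\subseteq V$, each of codimension at most $2k$, on which

$$|x\cdot\Gamma v|\le k\|x\|_\infty\|y(v)\|_\infty .$$

Take weights from Lemma 1 and add $1/n$ to each. Their entries lie in $[1/n,n^2]$ and their total is $\tilde O(K)$. Let

$$V_2=\{v\in V_1:w^{-1}\Gamma v\in X_1\},$$

which has codimension at most $4k$ in $V$. Choosing $x=w^{-1}\Gamma v$ gives

$$\|\Gamma v\|_{1/w}\le\|y(v)\|_{w'}\qquad(v\in V_2). \tag{11}$$

### D. Extracting the counters

In the standard inner product on $\mathbb R^{b+a}$, take an orthonormal basis for the orthogonal complement of $V_2$ in $V$, and round its entries to multiples of $n^{-10}$. Let $M'$ consist of the vectors of $M$ orthogonal to the rounded vectors.

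Each $v\in\operatorname{span}M'$ lies within $2n^{-9}\|v\|_2$ of $V_2$. Given the range of the weights, (11) implies

$$\|\Gamma v\|_{1/w}\le2\|y(v)\|_{w'}\qquad(v\in\operatorname{span}M').$$

In particular, $y$ is injective on this span. Multiplied by $n^{14}$, the rounded vectors are integer-valued functionals on $\mathcal L$. So (F4) gives $\det M'\le n^{O(k)}\det M$.

Let $\Lambda_0=y(M')$. The map $v\mapsto y(v)/q$ is a contraction, so $q^{-\operatorname{rank}\Lambda_0}\det\Lambda_0\le\det M'$. By (7), $\Lambda_0$ has defect $\tilde O(K)$.

Define $Ry(v)=\Gamma v$ on $\operatorname{span}\Lambda_0$, and let $R$ vanish on the $w'$-orthogonal complement. Then

$$\|R\|_{\infty\to1}\le2\sqrt{|w||w'|}=\tilde O(K),\qquad (J-R)y\equiv0\quad(y\in\Lambda_0).$$

By Lemma 2, the subset sums of the columns of $J-R$ take at most $2^{\tilde O(K)}$ values modulo 1. We finish with the standard argument for dissociated sets [21]. Choose a maximal set of columns whose subset sums are distinct modulo 1. It has $\tilde O(K)$ members, which we take as the columns of $C$. By maximality, every other column is congruent to a combination of these with coefficients in $\{-1,0,1\}$. Hence $J\equiv CB+R$, and Theorem 3 follows. ∎

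*Proof of Theorem 1, part 2.* Take a protocol with loads $f_l$, and treat the QPUs on each side of a cut as a single party. Theorem 3 gives $\kappa(J_A)=\tilde O(f(\partial A)+1)$. Add 1 to $f$ on the links of a spanning tree and scale by $\tilde O(1)$. The result is feasible in (2), so $\mathcal C=\tilde O(\mathrm{OPT}+N)$.

Now suppose a gate with $|\sin\pi J_{ij}|>1/n$ crosses the cut. Put its two qubits in $|+\rangle$ and all others in $|0\rangle$. The partial transpose witness shows that the two-qubit output has trace-norm distance at least $|\sin\pi J_{ij}|$ from every separable state. Hence $f(\partial A)\ge1$. If this holds for every cut with $J_A\not\equiv0$, the spanning tree is not needed. ∎

## VI. Results

Theorem 1 compares our protocol with every LOCC protocol. We now show that the saving over existing costs can be polynomial. We use the linear and square grid topologies of [1], with $n$ qubits and capacity $O(n/N)$ per QPU.

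### A. Weakly coupled blocks

**Corollary 1.** If $J$ has operator norm at most $\tau$, then $U_J$ can be distributed with $\tilde O(N+\tau nN)$ e-bits on a line and $\tilde O(N+\tau n\sqrt N)$ e-bits on a grid.

*Proof.* Build the hierarchy by repeated halving. A level whose sets contain about $m$ QPUs has $O(N/m)$ sets. Each has $\Delta=O(m)$ on a line and $\Delta=O(\sqrt m)$ on a grid. Using no counters,

$$\kappa(J_A)\le1+\|J_A\|_{\infty\to1}=O\big(1+\tau n\sqrt{m/N}\big).$$

Sum over the $O(\log N)$ levels in Theorem 2. ∎

### B. Comparison with existing costs

**Proposition 1.** Suppose every pair of qubits shares a gate and $N$ is sufficiently large. Then every time-dependent assignment has Steiner forest cost $\Omega(nN)$ on a line and $\Omega(n\sqrt N)$ on a grid.

*Proof.* An assignment and its forests give an exact protocol whose link loads do not depend on the angles. Returning the qubits to their initial QPUs at most doubles its cost.

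Consider a cut with at least $n/3$ qubits initially on each side. Set the angles to $\pi$ on a matching of size $n/3$ across it, and to $0$ elsewhere. The block can now create $n/3$ e-bits across the cut, so the total load on the cut is at least $n/3$. By the capacity bound, there are $\Omega(N)$ such cuts with disjoint link sets on a line, and $\Omega(\sqrt N)$ on a grid. ∎

Take $J_{ij}=\pm1/n$ with independent random signs, which is a short Trotter step of the Sherrington–Kirkpatrick model. With high probability, its operator norm is $O(n^{-1/2})$. Table I lists the resulting costs. The second row charges each gate its angle on each link of a shortest path, which is the scaling of the protocol in [8].

**Table I.** E-bit costs for $J_{ij}=\pm1/n$.

| Method | Linear network | Grid network |
|---|---|---|
| Optimum of the Steiner forest objective [1] | $\Omega(nN)$ | $\Omega(n\sqrt N)$ |
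| Cost proportional to each angle [8] | $\Theta(nN)$ | $\Theta(n\sqrt N)$ |
| Algorithm 1 | $\tilde O(\sqrt n\,N)$ | $\tilde O(\sqrt{nN})$ |

On both topologies, the saving is a factor $\sqrt n/\operatorname{polylog}n$. No improvement to the partitioning heuristic could recover it, since the first row bounds the objective itself.

## VII. Discussion and Conclusions

We have shown that the entanglement needed for a commuting block on any network is given, up to polylogarithmic factors, by the cut program (2). Counting qubits and exploiting weak collective couplings account for all the savings that LOCC allows, to within those factors. Network coarsening, used in [1] to speed up a heuristic, here yields a protocol with a guarantee. A compiler can use the protocol for any block and keep the Steiner forest solution wherever that is cheaper.

The result has limits. Optimality holds for one block with a given assignment; for a general circuit, we obtain an upper bound by summing over its blocks. The implementation is approximate, although its error is negligible. The hidden powers of $\log n$ are large, so we claim no advantage at the circuit sizes benchmarked in [1]. We also do not show that the best decomposition can be found efficiently, or that the local operations have small circuits. Any known decomposition, such as the one in Corollary 1, can be used in place of the best one.

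## VIII. Future work

The main open problems are to reduce the logarithmic overhead and to find efficient local circuits for the compression step. It would also be useful to optimise the qubit assignment directly against (2), and to extend the lower bound across several non-commuting blocks.

## References

[1] F. Burt, K.-C. Chen and K. K. Leung, "Entanglement-efficient distribution of quantum circuits over large-scale quantum networks," arXiv:2507.16036, 2025.

[2] F. Burt, K.-C. Chen and K. K. Leung, "A multilevel framework for partitioning quantum circuits," arXiv:2503.19082, 2025.

[3] P. Andrés-Martínez et al., "Distributing circuits over heterogeneous, modular quantum computing network architectures," *Quantum Sci. Technol.* 9, 045021, 2024.

[4] J. Eisert, K. Jacobs, P. Papadopoulos and M. B. Plenio, "Optimal local implementation of nonlocal quantum gates," *Phys. Rev. A* 62, 052317, 2000.

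[5] Z. Vernec, M. Silver and H.-A. Jacobsen, "Towards an optimally distributed quantum Fourier transform circuit," arXiv:2606.18494, 2026.

[6] K. Matsui, J.-Y. Wu, M.-H. Hsieh and M. Murao, "Reducing the entanglement cost of distributed bipartite quantum computation with constant qubit overhead," arXiv:2609.39865, 2026.

[7] T. Laakkonen, "Clifford circuit synthesis for distributed quantum architectures with arbitrary network topology," arXiv:2608.13543, 2026.

[8] J. I. Cirac, W. Dür, B. Kraus and M. Lewenstein, "Entangling operations and their implementation using a small amount of entanglement," *Phys. Rev. Lett.* 86, 544, 2001.

[9] L. Schmitt and D. Sutter, "Essentially optimal gate teleportation," arXiv:2608.24345, 2026.

[10] T. Feng, J. Sun, Y. Xiao and Q. Zhao, "Distributed Trotterization with optimal time-scaling entanglement cost," arXiv:2608.25896, 2026.

[11] T. Feng, J. Xu, W. Yu, Z. Ye, P. Yao and Q. Zhao, "Distributed quantum simulation," arXiv:2411.02881, 2024.

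[12] W. Banaszczyk, "New bounds in some transference theorems in the geometry of numbers," *Math. Ann.* 296, 625–635, 1993.

[13] O. Regev and N. Stephens-Davidowitz, "A reverse Minkowski theorem," *Ann. of Math.* 199, 1–49, 2024.

[14] C. Gidney, "Halving the cost of quantum addition," *Quantum* 2, 74, 2018.

[15] G. Pisier, "Grothendieck's theorem, past and present," *Bull. Amer. Math. Soc.* 49, 237–323, 2012.

[16] A. Sørensen and K. Mølmer, "Entanglement and quantum computation with ions in thermal motion," *Phys. Rev. A* 62, 022311, 2000.

[17] D. R. Lewis, "Finite dimensional subspaces of $L_p$," *Studia Math.* 63, 207–212, 1978.

[18] J. Fakcharoenphol, S. Rao and K. Talwar, "A tight bound on approximating arbitrary metrics by tree metrics," *J. Comput. Syst. Sci.* 69, 485–497, 2004.

[19] I. Kremer, *Quantum Communication*, M.Sc. thesis, Hebrew University of Jerusalem, 1995.

[20] W. T. Gowers and J. Wolf, "Linear forms and quadratic uniformity for functions on $\mathbb Z_N$," arXiv:1002.2210, 2010.

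[21] T. Tao and V. H. Vu, *Additive Combinatorics*. Cambridge University Press, 2006.
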